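\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathscr C}
\newcommand{\Bb}{\mathscr B_b(\mathscr C)}
\newcommand{\F}{\mathscr F}
\newcommand{\EE}{\mathscr E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Bismut Formulae with Sharp Exponential Integrability and Applications for Functional SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bismut formula is proved for semi-linear functional SPDEs with multiplicative noise, including space-time white noise. When the noise coefficient is Lipschitz in operator norm and has ellipticity ratio at most $\kappa$, the weight conditioned on the terminal segment has tails bounded by $C\exp(-cs^{1+\alpha})$, where $\alpha=(\kappa-\sqrt{\kappa^2-1})^2$. The bound is uniform in the initial segment, and its exponent is optimal already in dimension two. As applications we obtain an entropy-gradient estimate and a dimension-free Harnack inequality for every power $p>1$. The latter also holds for multiplicative space-time white noise.
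\end{abstract}

\section{Introduction}

A Bismut formula \cite{B,EL} writes the derivative of a Markov semigroup as an expectation against a random weight. What can be deduced from it depends on the integrability of that weight. Finite moments give $L^p$-gradient estimates, while exponential moments give entropy-gradient estimates and the dimension-free Harnack inequality of \cite{W97}; see \cite{ATW09}. For functional SPDEs, Bao, Wang and Yuan \cite{BWY} proved such formulae when the derivative of the noise coefficient is Hilbert--Schmidt. Their weight is sub-Gaussian for additive noise. For multiplicative noise they obtained polynomial moments and left the entropy estimate open \cite[Remark 3.1]{BWY}.

Harnack inequalities for multiplicative noise have instead been proved by coupling: in \cite{W11} for SDEs, in \cite{WY} for functional SDEs, and in \cite{HZ} for functional SPDEs. These papers allow rougher drifts than we do. However, they control the increments of the noise coefficient in the Hilbert--Schmidt norm, and they require $p>(1+K)^2$ for a constant $K$ determined by the coefficients. The inequalities of \cite{ATW09} on manifolds cover all powers, but depend on the dimension and on curvature assumptions. For multiplicative space-time white noise without delay, derivative estimates go back to \cite{PZ} and the log-Harnack inequality was proved in \cite{WZ}. We know of no earlier Harnack inequality with a power in that case.

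In this paper we remove the Hilbert--Schmidt condition from the formulae of \cite{BWY}, find the optimal order of exponential integrability of the weight, and prove the Harnack inequality with no threshold on $p$.

Let $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ be a real separable Hilbert space and $W$ a cylindrical Wiener process on $H$, defined on $(\Omega,\F,\PP)$, with augmented natural filtration $(\F_t)$. The operator and Hilbert--Schmidt norms are written $\|\cdot\|$ and $\|\cdot\|_{HS}$. Fix $\tau>0$ and give $\C=C([-\tau,0];H)$ the supremum norm $\|\cdot\|_\infty$. For a path $X$, put $X_t=X(t+\cdot)\in\C$. We study
\begin{equation}\label{E}
\mathrm dX(t)=\{AX(t)+F(X_t)\}\dd t+\sigma(X(t))\dd W(t),\qquad X_0=\xi\in\C,
\end{equation}
under some or all of the following conditions.
\begin{enumerate}
\item[(H1)] $A$ generates a $C_0$-semigroup of contractions, and $F:\C\to H$ is Lipschitz.
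\item[(H2)] $\sigma$ is a strongly continuous map from $H$ to the invertible bounded operators on $H$, and $\|\sigma(x)\|+\|\sigma^{-1}(x)\|$ has at most polynomial growth. For $t>0$, the operator $\Sigma(t,x):=\e^{tA}\sigma(x)$ is Hilbert--Schmidt and
\[
\|\Sigma(t,x)-\Sigma(t,y)\|_{HS}\le k(t)|x-y|,
\]
where $\int_0^ts^{-2a}\{k(s)^2+\|\Sigma(s,0)\|_{HS}^2\}\dd s<\infty$ for some $a\in(0,\frac12)$ and all $t>0$.
\item[(H3)] $F$ and $\Sigma(t,\cdot)$, $t>0$, are G\^ateaux differentiable, and the maps $(\xi,\eta)\mapsto\nabla_\eta F(\xi)$ and $(x,v)\mapsto\nabla_v\Sigma(t,x)$ are continuous. For $\Sigma$ both properties refer to $\|\cdot\|_{HS}$.
\item[(H4)] $\sup_x\|\sigma(x)\|\cdot\sup_x\|\sigma^{-1}(x)\|\le\kappa$ for a constant $\kappa\in(1,\infty)$.
\item[(H5)] $\|\sigma(x)-\sigma(y)\|\le L|x-y|$ for a constant $L$.
\end{enumerate}
The assumptions (A1)--(A4) of \cite{BWY}, together with the growth condition on $\sigma^{-1}$ in their Theorem 1.2(2), imply (H1)--(H3) and (H5) with $k$ constant. Space-time white noise corresponds to $k(t)=Ct^{-1/4}$; see Remark 3.1.

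Under (H1) and (H2), equation \eqref{E} has a unique continuous mild solution $X^\xi$ (Lemma \ref{LA2}). For $f$ in the space $\Bb$ of bounded Borel functions, let $P_tf(\xi)=\E f(X_t^\xi)$. Our first theorem treats additive and multiplicative noise by a single formula.

\begin{thm}[Derivative Formula]\label{T1}
Assume {\rm(H1)--(H3)}. Let $T>\tau$, let $\xi,\eta\in\C$, and let $u$ be a Lipschitz function on $[0,\infty)$ with $u(0)=1$ and $u=0$ on $[T-\tau,\infty)$. Let $J$ solve
\begin{equation}\label{J}
J(t)=\e^{tA}\eta(0)+\int_0^t\nabla_{J(s)}\Sigma(t-s,X^\xi(s))\dd W(s),
\end{equation}
and put $Z=\eta$ on $[-\tau,0]$ and $Z=uJ$ on $[0,T]$. Then
\begin{equation}\label{M}
M:=\int_0^T\big\langle\sigma^{-1}(X^\xi(t))\{\nabla_{Z_t}F(X_t^\xi)-u'(t)J(t)\},\mathrm dW(t)\big\rangle
\end{equation}
has moments of all orders, and
\begin{equation}\label{BF}
\nabla_\eta P_Tf(\xi)=\E\big[f(X_T^\xi)M\big],\qquad f\in\Bb.
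\end{equation}
The difference quotients converge uniformly over $\|f\|_\infty\le1$.
\end{thm}

Formula \eqref{BF} remains true with $M$ replaced by
\[
S_T^{\xi,\eta}:=\E[M\mid X_T^\xi].
\]
Every weight satisfying \eqref{BF}, including those of \cite{BWY}, has this same conditional expectation. By Jensen's inequality, $S_T^{\xi,\eta}$ is therefore the most integrable Bismut weight. Put
\[
\alpha=\big(\kappa-\sqrt{\kappa^2-1}\big)^2,\quad t_0=(T-\tau)\wedge1,\quad
N_T(\eta)=\Big(\frac{|\eta(0)|^2}{t_0}+\|\eta\|_\infty^2\Big)^{1/2}.
\]
Thus $\alpha$ is the root in $(0,1)$ of $(1+\alpha)^2=4\kappa^2\alpha$. The next two theorems are our main results.

\begin{thm}[Exponential Integrability]\label{T2}
Assume {\rm(H1)--(H5)}. There is $c>0$ such that, for all $T>\tau$ and $\xi,\eta\in\C$ with $\eta\ne0$,
\begin{equation}\label{EXP}
\E\exp\Big[c\Big(\frac{|S_T^{\xi,\eta}|}{N_T(\eta)}\Big)^{1+\alpha}\Big]\le2.
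\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{T3}
Let $\kappa\in(1,\infty)$ and $T>\tau$. There is $\phi\in C^\infty(\R^2)$ with bounded gradient and $1\le\phi\le\kappa$ such that, for
\[
H=\R^2,\quad A=\diag(-1,0),\quad F=0,\quad\sigma=\diag(1,\phi),\quad\eta\equiv(0,-1),
\]
the following assertions hold for every $\alpha'>\alpha$.
\begin{enumerate}
\item[$(1)$] $\sup_{\xi\in\C}\E\exp\big(c|S_T^{\xi,\eta}|^{1+\alpha'}\big)=\infty$ for all $c>0$.
\item[$(2)$] Let $\Psi(p)\in[0,\infty]$ be the least constant such that $(P_Tf(\xi))^p\le\e^{\Psi(p)}P_Tf^p(\xi+\eta)$ for all $\xi\in\C$ and positive $f\in\Bb$. Then $(p-1)^{1/\alpha'}\Psi(p)\to\infty$ as $p\downarrow1$.
\end{enumerate}
The same is true for $\kappa=\infty$, with $\alpha=0$.
\end{thm}

The last assertion shows that the boundedness of $\sigma$ cannot be dropped from Theorem \ref{T2}, even at the price of a smaller $\alpha>0$.

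Theorems \ref{T1} and \ref{T2} are proved in Section 2. Section 3 contains the entropy-gradient estimate and the Harnack inequality for all $p>1$; the latter needs only (H1), (H2) and (H4). Theorem \ref{T3} is proved in Section 4, and the Appendix collects the estimates for stochastic convolutions.

The constants in Theorem \ref{T2}, Lemma \ref{L3} and Section 3 depend only on $\tau$, $a$, $k$, $\kappa$, the Lipschitz constant of $F$, the bounds on $\|\sigma\|$ and $\|\sigma^{-1}\|$, and, where (H5) is assumed, $L$. In particular, they do not depend on the dimension.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We first describe the method. Tilting $\PP$ by $f(X_T^\xi)$ adds a drift $g$ to the noise. Among all controls producing the same terminal segment, $g$ has the least energy. This is F\"ollmer's drift \cite{Fo}, in the variational form of \cite{BD,Le}. If $g$ spent much of its energy at the very beginning, it would be cheaper to postpone its action. Hence only a fraction $O(r^\alpha)$ of the energy is spent before time $r$. Two solutions that are made to meet at time $r$ feel the difference of their noise coefficients only on this fraction.

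The principle that minimality prevents concentration of a control was used for Hamilton--Jacobi equations, through weak reverse H\"older inequalities, by Cardaliaguet \cite{Ca} and by Cannarsa and Cardaliaguet \cite{CC}. Coupling by change of measure is due to \cite{ATW06}. Cutting off the derivative flow by a function $u$ is as in \cite{Th} and \cite[Theorem 1.1]{BWY}, and hypotheses like (H3) appear in \cite{FT}.

Assume (H1) and (H2), and fix $T>\tau$. Let $\Q$ be a probability measure equivalent to $\PP$ and $B$ a cylindrical $(\F_t)$-Wiener process on $[0,T]$ under $\Q$. We call $(Y,h)$ a \emph{controlled pair from} $\zeta\in\C$ if $Y$ is continuous and adapted with $Y_0=\zeta$, $h$ is progressive with $\int_0^T|h|^2\dd t<\infty$ a.s., and
\begin{equation}\label{CP}
\mathrm dY(t)=\{AY(t)+F(Y_t)+\sigma(Y(t))h(t)\}\dd t+\sigma(Y(t))\dd B(t)
\end{equation}
holds on $[0,T]$ in the mild sense.

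Let $\rho\le T$ be a stopping time such that $\int_0^\rho|h|^2\dd t$ is bounded, and set
\[
R_\rho=\exp\Big[-\int_0^\rho\langle h,\mathrm dB\rangle-\frac12\int_0^\rho|h|^2\dd t\Big].
\]
By Girsanov's theorem, $B+\int_0^{\cdot\wedge\rho}h\dd t$ is a cylindrical Wiener process under $R_\rho\Q$. Let $Y^\rho$ be the solution of \eqref{E} from $\zeta$ driven by this process. Lemma \ref{LA2} gives
\begin{equation}\label{GIR}
P_Tf(\zeta)=\E_\Q[R_\rho f(Y_T^\rho)],\qquad Y_T^\rho=Y_T\ \text{ on }\{\rho=T\}.
\end{equation}

\begin{lem}\label{L1}
If $(Y,h)$ is a controlled pair from $\zeta$ and $\varphi\in\Bb$, then
\[
\E_\Q\varphi(Y_T)\le\log P_T\e^\varphi(\zeta)+\frac12\E_\Q\int_0^T|h|^2\dd t.
\]
\end{lem}

\begin{proof}
Let $\rho_n=T\wedge\inf\{t:\int_0^t|h|^2\dd s\ge n\}$. By \eqref{GIR} and Jensen's inequality,
\[
\log P_T\e^\varphi(\zeta)\ge\E_\Q\varphi(Y_T^{\rho_n})-\frac12\E_\Q\int_0^{\rho_n}|h|^2\dd t.
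\]
Let $n\to\infty$ and use $\Q(\rho_n=T)\to1$.
\end{proof}

The next lemma provides all our couplings. It does not use It\^o's formula for the distance between solutions, which is why no Hilbert--Schmidt condition on $\sigma(x)-\sigma(y)$ is needed.

Let $(X,g)$ be a controlled pair from $\xi$, let $\eta\in\C$, and let $u$ be as in Theorem \ref{T1}. Let $b$ be a progressive $H$-valued process such that $\int_0^T|b|^2\dd t$ has all moments under $\Q$. When $u(s)\neq0$, define
\[
G(t,s,v)=\frac{\Sigma(t,X(s)+u(s)v)-\Sigma(t,X(s))}{u(s)}.
\]
When $u(s)=0$, put $G(t,s,v)=\nabla_v\Sigma(t,X(s))$ if (H3) is assumed, and $G(t,s,v)=0$ otherwise. By Lemma \ref{LA3} there is a unique solution $J$ of
\begin{equation}\label{JD}
\begin{split}
J(t)&=D(t)+\int_0^tG(t-s,s,J(s))\dd B(s),\\
D(t)&:=\e^{tA}\eta(0)+\int_0^t\e^{(t-s)A}b(s)\dd s,
\end{split}
\end{equation}
and, for $m>0$ and $r\le t_0$,
\begin{equation}\label{JE}
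\E_\Q\sup_{[0,r]}|J-D|^m\le C_mr^{am}\,\E_\Q\sup_{[0,r]}|D|^m.
\end{equation}

\begin{lem}\label{L2}
Put $Z=\eta$ on $[-\tau,0]$, $Z=uJ$ on $[0,T]$, $Y=X+Z$, and
\begin{equation}\label{h}
h(t)=\sigma^{-1}(Y(t))\big\{\sigma(X(t))g(t)+u(t)b(t)+u'(t)J(t)+F(X_t)-F(Y_t)\big\}.
\end{equation}
Then $(Y,h)$ is a controlled pair from $\xi+\eta$, and $Y_T=X_T$.
\end{lem}

\begin{proof}
By \eqref{JD} and the stochastic Fubini theorem,
\begin{align*}
\int_0^t\e^{(t-s)A}u'(s)J(s)\dd s={}&(u(t)-1)\e^{tA}\eta(0)+\int_0^t(u(t)-u(s))\e^{(t-s)A}b(s)\dd s\\
&+\int_0^t(u(t)-u(s))G(t-s,s,J(s))\dd B(s).
\end{align*}
Rearranging and using the definition of $G$, we get
\begin{align*}
Z(t)={}&\e^{tA}\eta(0)+\int_0^t\e^{(t-s)A}(ub+u'J)(s)\dd s\\
&+\int_0^t\{\Sigma(t-s,Y(s))-\Sigma(t-s,X(s))\}\dd B(s).
\end{align*}
Adding the equation of $X$ gives \eqref{CP}. Finally, $Z=0$ on $[T-\tau,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
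For $0<|\delta|\le1$, apply Lemma \ref{L2} with $\Q=\PP$, $B=W$, $X=X^\xi$, $g=b=0$, and $\delta\eta$ in place of $\eta$. Denote the resulting processes by $\delta J^\delta$, $\delta Z^\delta$ and $\delta h^\delta$. In this proof $J$ and $Z$ are the processes in the statement of the theorem.

The process $J^\delta$ solves the first equation in \eqref{JD} with $D(t)=\e^{tA}\eta(0)$ and coefficient
\[
G^\delta(t,s,v)=\int_0^1\nabla_v\Sigma(t,X(s)+\lambda\delta u(s)v)\dd\lambda,
\]
and \eqref{J} is the case $\delta=0$. By Lemma \ref{LA3}, every moment of $\sup_{[0,T]}|J^\delta|$ is bounded uniformly in $\delta$. By (H3), $\|(G^\delta-G^0)(t,s,J(s))\|_{HS}\to0$ pointwise, and this quantity is at most $2k(t)|J(s)|$. For $p>1/a$, Lemma \ref{LA1} and dominated convergence thus yield
\[
\E\sup_{[0,t]}|J^\delta-J|^p\le o(1)+C\int_0^t\E|J^\delta(s)-J(s)|^p\dd s,\qquad t\le T.
\]
By Gronwall's lemma the left side tends to zero. It follows from (H3) and the strong continuity of $\sigma^{-1}$ that
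\[
h^\delta(t)=\sigma^{-1}(X(t)+\delta Z^\delta(t))\Big\{u'(t)J^\delta(t)-\int_0^1\nabla_{Z_t^\delta}F(X_t+\lambda\delta Z_t^\delta)\dd\lambda\Big\}
\]
converges in measure on $\Omega\times[0,T]$ to minus the integrand in \eqref{M}. Since $\sigma^{-1}$ has polynomial growth, $(h^\delta)$ is bounded in every $L^p(\Omega\times[0,T])$, $p<\infty$. Hence it converges in each of these spaces, and $M$ has all moments.

Let $\rho=T\wedge\inf\{t:\delta^2\int_0^t|h^\delta|^2\dd s\ge1\}$, and let $R=R_\rho$ be the density associated with $\delta h^\delta$. Then $\PP(\rho<T)\le C\delta^4$ and $\E R^2\le\e$. By \eqref{GIR},
\[
\big|P_Tf(\xi+\delta\eta)-\E[Rf(X_T)]\big|\le2\|f\|_\infty\E[R1_{\{\rho<T\}}]\le C\delta^2\|f\|_\infty.
\]
The Burkholder--Davis--Gundy inequality shows that $\delta^{-1}\log R\to M$ in $L^4(\PP)$. Since $|R-1-\log R|\le(1+R)(\log R)^2$, we obtain $(R-1)/\delta\to M$ in $L^1(\PP)$. This proves \eqref{BF} with the stated uniformity.
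\end{proof}

For the rest of this section assume also (H4). Fix $\xi\in\C$ and $f\in\Bb$ with $\inf f>0$, write $X=X^\xi$, and let
\[
\mathrm d\Q=\frac{f(X_T)}{P_Tf(\xi)}\dd\PP.
\]
The density martingale is bounded above and bounded away from zero. By martingale representation it is the stochastic exponential of $\int\langle g,\mathrm dW\rangle$ for a progressive $g$. By the Burkholder--Davis--Gundy inequality, $\int_0^T|g|^2\dd t$ has all moments under $\PP$, hence under $\Q$. The process $B=W-\int_0^\cdot g\dd t$ is a cylindrical Wiener process under $\Q$, $(X,g)$ is a controlled pair from $\xi$, and
\begin{equation}\label{LOG}
\log\frac{f(X_T)}{P_Tf(\xi)}=\int_0^T\langle g,\mathrm dB\rangle+\frac12\int_0^T|g|^2\dd t.
\end{equation}
Write
\[
\|h\|_{[0,r]}^2=\E_\Q\int_0^r|h|^2\dd t,\qquad\EE(r)=\|g\|_{[0,r]}^2.
\]
Let $(Y,h)$ be given by Lemma \ref{L2} and let $p\ge1$. As $Y_T=X_T$, Lemma \ref{L1} with $\varphi=p\log f$ and \eqref{LOG} imply
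\begin{equation}\label{VAR}
p\log P_Tf(\xi)-\log P_Tf^p(\xi+\eta)\le\tfrac12\big\{\|h\|_{[0,T]}^2-p\EE(T)\big\}.
\end{equation}

Suppose that $u=0$ on $[r,\infty)$ for some $r\le t_0$, and put
\[
\bar h=\sigma^{-1}(Y)\{\sigma(X)g+ub\},\qquad z^2=\E_\Q\sup_{[-\tau,r]}|Z|^2.
\]
For $t>r$ we have $h(t)=g(t)+\sigma^{-1}(X(t))\{F(X_t)-F(Y_t)\}$. The difference $F(X_t)-F(Y_t)$ vanishes for $t\ge r+\tau$, so its $\|\cdot\|_{[0,T]}$-norm is at most $Cz$. Treating $[0,r]$ and $(r,T]$ separately, we find
\begin{equation}\label{COST}
\begin{split}
\|h\|_{[0,T]}^2-\EE(T)\le{}&\big(\|\bar h\|_{[0,r]}+C\|u'J\|_{[0,r]}+Cz\big)^2-\EE(r)\\
&+Cz\sqrt{\EE(T)}+Cz^2.
\end{split}
\end{equation}

The following estimate is the key step.

\begin{lem}\label{L3}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H4)}. There is $C>0$, independent of $T$, $\xi$ and $f$, such that
\[
\EE(r)\le C(r/t_0)^\alpha\EE(T),\qquad0<r\le t_0.
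\]
\end{lem}

\begin{proof}
Put $\gamma=(1+\alpha)/2\in(\frac12,1)$, so that $\kappa^2=\gamma^2/\alpha$. Let $t_1=2^{-1/a}t_0$ and $0<r\le t_1$.

(a) We postpone the control on $[0,r_1]$, where $r_1=r(1-r^a)$. Let
\[
\theta(t)=r_1(t/r_1)^{1/\gamma},\qquad t\in[0,r_1].
\]
Then $\theta(t)\le t$, $\theta(r_1)=r_1$ and $\theta'=\gamma^{-1}(\theta/r_1)^{1-\gamma}$. With $\psi=\sigma(X)g$, define the progressive process
\[
b(t)=\big\{\theta'(t)\e^{(t-\theta(t))A}\psi(\theta(t))-\psi(t)\big\}1_{[0,r_1]}(t).
\]
It satisfies $\int_0^T|b|^2\dd t\le C\int_0^r|g|^2\dd t$. Let $u$ equal $1$ on $[0,r_1]$, equal $0$ on $[r,\infty)$, and be affine in between. We apply Lemma \ref{L2} with these $b$ and $u$ and with $\eta=0$.

A change of variables gives
\[
D(t)=-\int_{\theta(t)}^t\e^{(t-s)A}\psi(s)\dd s\quad\text{for }t\le r_1,\qquad D(t)=0\quad\text{for }t\ge r_1.
\]
Hence $\E_\Q\sup|D|^2\le Cr\EE(r)$. On $(r_1,r)$ we have $J=J-D$ and $u'=-r^{-1-a}$. So \eqref{JE} yields
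\begin{equation}\label{a1}
z^2\le Cr\EE(r),\qquad\|u'J\|_{[0,r]}^2\le Cr^{-1-a}r^{2a}r\EE(r)=Cr^a\EE(r).
\end{equation}
Moreover, $|\bar h(t)|\le\kappa\theta'(t)|g(\theta(t))|$ on $[0,r_1]$, and $|\bar h|\le\kappa|g|$ on $(r_1,r]$. Substituting $s=\theta(t)$ on the first interval, we obtain
\begin{equation}\label{a2}
\begin{split}
\|\bar h\|_{[0,r]}^2&\le\frac{\kappa^2}\gamma\int_0^r\Big(\frac s{r_1}\Big)^{1-\gamma}\dd\EE(s)\\
&\le\frac\gamma\alpha\int_0^r\Big(\frac sr\Big)^{1-\gamma}\dd\EE(s)+Cr^a\EE(r).
\end{split}
\end{equation}
By \eqref{VAR} with $p=1$ and $\eta=0$, the left side of \eqref{COST} is nonnegative. Let $\varepsilon=\frac12\min\{a,1-\alpha\}$. We insert \eqref{a1} and \eqref{a2} into \eqref{COST} and use $\sqrt{r\EE(r)\EE(T)}\le r^\varepsilon\EE(r)+r^{1-\varepsilon}\EE(T)$. This gives
\begin{equation}\label{a3}
\EE(r)\le\frac\gamma\alpha\int_0^r\Big(\frac sr\Big)^{1-\gamma}\dd\EE(s)+Cr^\varepsilon\EE(r)+Cr^{1-\varepsilon}\EE(T).
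\end{equation}

(b) Let $I(r)=\int_0^rs^{-\gamma}\EE(s)\dd s$. Integration by parts shows that the integral in \eqref{a3} equals $\EE(r)-(1-\gamma)r^{\gamma-1}I(r)$. Since $\gamma-\alpha=1-\gamma$ and $\EE(r)=r^\gamma I'(r)$, inequality \eqref{a3} becomes
\[
\gamma r^{\gamma-1}I(r)\le(1+Cr^\varepsilon)r^\gamma I'(r)+Cr^{1-\varepsilon}\EE(T).
\]
Using $(1+x)^{-1}\ge1-x$, we get
\[
I'(r)\ge\Big(\frac\gamma r-C_1r^{\varepsilon-1}\Big)I(r)-Cr^{1-\varepsilon-\gamma}\EE(T)
\]
for a constant $C_1$. Therefore
\[
\frac{\mathrm d}{\mathrm dr}\Big\{r^{-\gamma}\e^{C_1r^\varepsilon/\varepsilon}I(r)\Big\}\ge-Cr^{-\alpha-\varepsilon}\EE(T),\qquad0<r\le t_1.
\]
As $\alpha+\varepsilon<1$ and $I(t_1)\le t_1^{1-\gamma}\EE(T)/(1-\gamma)$, integration over $[r,t_1]$ gives $I(r)\le Cr^\gamma t_0^{-\alpha}\EE(T)$. Since $\EE$ is nondecreasing,
\[
\EE(r/2)\le2r^{\gamma-1}I(r)\le C(r/t_0)^\alpha\EE(T).
\]
This proves the lemma on $(0,t_1/2]$. On $[t_1/2,t_0]$ it follows from $\EE(r)\le\EE(T)$.
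\end{proof}

From now on we use the simpler coupling $b=0$, $u(t)=(1-t/r)^+$, with $r\le t_0$ and arbitrary $\eta$. By \eqref{JE}, we have $z\le C\|\eta\|_\infty$ and $\|u'J\|_{[0,r]}\le C|\eta(0)|/\sqrt r$. Also $|\bar h|\le\kappa|g|$. Hence \eqref{COST} implies
\begin{equation}\label{COST2}
\begin{split}
\|h\|_{[0,T]}^2-\EE(T)\le{}&\|\bar h\|_{[0,r]}^2-\EE(r)+C|\eta(0)|\sqrt{\EE(r)/r}\\
&+C\|\eta\|_\infty\sqrt{\EE(T)}+C\Big(\frac{|\eta(0)|^2}r+\|\eta\|_\infty^2\Big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $\ell=1+\log(\|f\|_\infty/P_Tf(\xi))\ge1$. We first prove that
\begin{equation}\label{GL}
|\nabla_\eta P_Tf(\xi)|\le CN_T(\eta)\,\ell^{1/(1+\alpha)}P_Tf(\xi).
\end{equation}
By \eqref{LOG}, $\EE(T)\le2\ell$ and $\int_0^T|g|^2\dd t\le2\ell+2|\int_0^T\langle g,\mathrm dB\rangle|$. Thus
\begin{equation}\label{g4}
\Big\|\int_0^T|g|^2\dd t\Big\|_{L^2(\Q)}\le2\ell+2\sqrt{2\ell}\le5\ell.
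\end{equation}
Use the coupling of \eqref{COST2} with $\delta\eta$ in place of $\eta$, where $\delta>0$. By \eqref{JE},
\[
\sup_{[0,r]}|Y-X|\le\delta|\eta(0)|(1+\Theta),
\]
where $\Theta\ge0$ and $\|\Theta^{1/a}\|_{L^2(\Q)}\le Cr$. Conditions (H4) and (H5) give
\[
\|\sigma^{-1}(y)\sigma(x)\|^2\le\min\{\kappa,1+C|x-y|\}^2\le1+C'|x-y|.
\]
Using $\Theta\le1+\Theta^{1/a}$, then \eqref{g4}, then Lemma \ref{L3}, we obtain
\begin{align*}
\|\bar h\|_{[0,r]}^2-\EE(r)&\le C\delta|\eta(0)|\,\E_\Q\Big[(2+\Theta^{1/a})\int_0^r|g|^2\dd t\Big]\\
&\le C\delta|\eta(0)|\{\EE(r)+r\ell\}\le C\delta|\eta(0)|(r/t_0)^\alpha\ell.
\end{align*}
Combine this with \eqref{COST2} and with \eqref{VAR} for $p=1$, divide by $\delta$, and let $\delta\downarrow0$. The derivative exists by Theorem \ref{T1}, and
\[
-\nabla_\eta\log P_Tf(\xi)\le C|\eta(0)|\Big\{(r/t_0)^\alpha\ell+\sqrt{(r/t_0)^\alpha\ell/r}\Big\}+C\|\eta\|_\infty\sqrt\ell.
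\]
Take $r=t_0\ell^{-1/(1+\alpha)}$. The expression in braces becomes $(1+t_0^{-1/2})\ell^{1/(1+\alpha)}$, and $\sqrt\ell\le\ell^{1/(1+\alpha)}$. Applying the result to both $\eta$ and $-\eta$ proves \eqref{GL}.

(b) Write $S_T^{\xi,\eta}/N_T(\eta)=\chi(X_T)$ with $\chi$ Borel. Let $s>0$ and suppose that $\pi:=\PP(\chi(X_T)>s)>0$. Apply \eqref{BF} and \eqref{GL} to $f=1_{\{\chi>s\}}+1/n$ and let $n\to\infty$. We get
\[
s\pi\le C\pi(1-\log\pi)^{1/(1+\alpha)}.
\]
The same argument applies to $-\chi$, so
\[
\PP(|\chi(X_T)|>s)\le2\e\exp\big[-(s/C)^{1+\alpha}\big].
\]
Integrating this bound gives \eqref{EXP} with $c=C^{-1-\alpha}/7$.
\end{proof}

\section{Gradient Estimate and Harnack Inequality}

For positive $f\in\Bb$, write $\Ent_Tf=P_T(f\log f)-(P_Tf)\log P_Tf$.

\begin{thm}[Gradient Estimates]\label{T4}
Assume {\rm(H1)--(H5)}. There is $C>0$ such that the following hold for all $T>\tau$ and $\xi,\eta\in\C$.

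$(1)$ For $p>1$ and $f\in\Bb$,
\[
|\nabla_\eta P_Tf(\xi)|\le C\Big(\frac p{p-1}\Big)^{1/(1+\alpha)}N_T(\eta)\big(P_T|f|^p(\xi)\big)^{1/p}.
\]

$(2)$ For every $\delta>0$ and positive $f\in\Bb$,
\[
|\nabla_\eta P_Tf(\xi)|\le\delta\Ent_Tf(\xi)+C\Big\{\frac{N_T(\eta)^2}\delta+\frac{N_T(\eta)^{1+1/\alpha}}{\delta^{1/\alpha}}\Big\}P_Tf(\xi).
\]
\end{thm}

\begin{proof}
Assume $\eta\ne0$ and let $U=S_T^{\xi,\eta}/N_T(\eta)$. By \eqref{EXP}, $\|U\|_{L^q}\le Cq^{1/(1+\alpha)}$ for $q\ge1$. So (1) follows from \eqref{BF} and H\"older's inequality.

Next, $\E U=0$, and \eqref{EXP} implies
\[
\log\E\e^{\lambda U}\le C\big(\lambda^2+|\lambda|^{1+1/\alpha}\big),\qquad\lambda\in\R.
\]
For $|\lambda|\le1$ this follows from $\e^{\lambda U}\le1+\lambda U+\lambda^2U^2\e^{|U|}$. For $|\lambda|\ge1$ it follows from $\lambda U\le c|U|^{1+\alpha}+C|\lambda|^{1+1/\alpha}$. On the other hand, Young's entropy inequality (see \cite[Lemma 2.4]{ATW09}) gives
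\begin{equation}\label{YOUNG}
\pm\E\big[f(X_T^\xi)S_T^{\xi,\eta}\big]\le\delta\Ent_Tf(\xi)+\delta P_Tf(\xi)\log\E\exp\big(\pm S_T^{\xi,\eta}/\delta\big).
\end{equation}
Taking $\lambda=\pm N_T(\eta)/\delta$ proves (2).
\end{proof}

Integrating (2) along a line segment would give a Harnack inequality whose exponent is superquadratic in $\eta$. A direct use of Lemma \ref{L3} gives a quadratic exponent, and needs neither (H3) nor (H5).

\begin{thm}[Harnack Inequality]\label{T5}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H4)}. There is $C>0$ such that, for all $p>1$, $T>\tau$, $\xi,\eta\in\C$ and nonnegative $f\in\Bb$,
\[
(P_Tf(\xi))^p\le P_Tf^p(\xi+\eta)\exp\Big[C\Big(\frac p{p-1}\Big)^{1/\alpha}\frac{|\eta(0)|^2}{(T-\tau)\wedge1}+\frac{Cp}{p-1}\|\eta\|_\infty^2\Big].
\]
\end{thm}

\begin{proof}
By approximation we may assume $\inf f>0$. Put $\nu=(p-1)/p$. By \eqref{COST2}, the bound $|\bar h|\le\kappa|g|$, Young's inequality and Lemma \ref{L3}, there is $C_1\ge1$ such that
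\[
\|h\|_{[0,T]}^2-\EE(T)\le\Big\{C_1\Big(\frac r{t_0}\Big)^\alpha+\frac\nu2\Big\}\EE(T)+\frac{C|\eta(0)|^2}r+\frac{C\|\eta\|_\infty^2}\nu.
\]
Choose $r=t_0(\nu/(2C_1))^{1/\alpha}$. The expression in braces is then $\nu\le p-1$, and \eqref{VAR} gives the assertion.
\end{proof}

\paragraph{Remark 3.1.}
Let $H=L^2(0,1)$, let $A$ be the Dirichlet Laplacian, and let $F$ be Lipschitz. Put $\sigma(x)v=(\varphi\circ x)v$, where $\varphi:\R\to\R$ is Lipschitz and $0<\inf\varphi<\sup\varphi<\infty$. Then \eqref{E} is the heat equation with delay and multiplicative space-time white noise. If $m_y$ denotes multiplication by $y\in H$ and $p_t$ is the Dirichlet heat kernel, then
\[
\|\e^{tA}m_y\|_{HS}^2=\int_0^1p_{2t}(z,z)y(z)^2\dd z\le(8\pi t)^{-1/2}|y|^2.
\]
So (H2) holds for $a<\frac14$, and Theorem \ref{T5} applies with $\kappa=\sup\varphi/\inf\varphi$. If $\varphi\in C^1$, dominated convergence gives (H3), so Theorem \ref{T1} applies too. Condition (H5) fails here, and we do not claim Theorems \ref{T2} and \ref{T4} for this equation.

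\paragraph{Remark 3.2.}
Theorem \ref{T4}(2) supplies the entropy estimate sought in \cite[Remark 3.1]{BWY}, when $\sigma$ and $\sigma^{-1}$ are bounded. Its remainder has order $\delta^{-1/\alpha}$ as $\delta\downarrow0$, compared with $\delta^{-1}$ for additive noise. Step (d) in the next section shows that the power $1/\alpha$ cannot be lowered. In particular, the additive-noise estimate \cite[Theorem 3.1(2)]{BWY} is false in general for multiplicative noise.

\section{Proof of Theorem \ref{T3}}

We construct time-dependent diffusions on $\R$ whose backward equations have explicit solutions. We then embed all of them in one autonomous equation, using the first coordinate as a clock. The diffusivity is large near a curve of the form $x=ct^\gamma$. This geometry is borrowed from the counterexample to Lipschitz regularity for first order Hamilton--Jacobi equations in \cite{CC}.

In this section $\beta\in(\alpha,1)$ and $\gamma=(1+\beta)/2$, so that $\gamma^2/\beta<\kappa^2$. Constants may depend on $\beta$ and $T$.

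\begin{lem}\label{L4}
There is $V\in C^\infty(\R)$ such that $w:=-V'$ is positive and bounded, and the functions
\[
\Lambda(z)=\frac{2(\beta V(z)+\gamma zw(z))}{w(z)^2},\qquad\Gamma(z)=\frac{w'(z)}{w(z)^2}
\]
have the following properties. The range of $\Lambda$ lies in a compact subset of $(1,\kappa^2)$; $\Lambda'$ has compact support and $|\Lambda'|\le1$; and $\Gamma$ and $(1+|z|)\Gamma'$ are bounded.
\end{lem}

\begin{proof}
Let $m=\gamma/(1-\gamma)>1$. Suppose that $w(z)>0$ is a smooth branch of solutions of
\begin{equation}\label{BR}
z=w+cw^{-m},
\end{equation}
where $c\ne0$, and set $V=(w^2/2-\gamma zw)/\beta$. Equation \eqref{BR} gives $(w-\gamma z)w'=(1-\gamma)w$. Hence $V'=-w$ and $\Lambda=1$. We glue two such branches.

For $c=-1$, \eqref{BR} defines an increasing function $w_1:\R\to(0,\infty)$, with $w_1(z)\to0$ as $z\to-\infty$ and $w_1(z)/z\to1$ as $z\to\infty$. Put $y_1=w_1(z_0)$ and $y_2=2\gamma z_0-y_1$. Then $y_2/z_0\to\beta$ as $z_0\to\infty$. We can therefore fix $z_0$ such that
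\[
0<y_2<\gamma z_0<y_1,\qquad K:=\frac{(y_1+y_2)^2}{4y_1y_2}<\kappa^2.
\]
Now take $c=(z_0-y_2)y_2^m>0$. Since $y_2<\gamma z_0$, the right side of \eqref{BR} has negative $w$-derivative on $(0,y_2]$. We obtain a decreasing branch $w_2$ on a neighbourhood of $[z_0,\infty)$, with $w_2(z_0)=y_2$ and $w_2(z)\to0$ as $z\to\infty$. The corresponding functions $V_1,V_2$ satisfy
\[
V_1(z_0)=V_2(z_0)=-\frac{y_1y_2}{2\beta},\qquad(V_1-V_2)'(z_0)<0.
\]
Thus the function equal to $V_1$ on $(-\infty,z_0]$ and to $V_2$ on $[z_0,\infty)$ coincides with $\max\{V_1,V_2\}$ near $z_0$. Replace it there by
\[
V=\frac{V_1+V_2}2+\delta\omega\Big(\frac{V_1-V_2}{2\delta}\Big),
\]
where $\omega$ is smooth and convex with $\omega(x)=|x|$ for $|x|\ge1$. For small $\delta>0$ this yields a smooth function on $\R$, modified only on an interval that shrinks to $z_0$ as $\delta\downarrow0$. On that interval $w$ is a convex combination of $w_1$ and $w_2$, and
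\[
\Lambda=\frac{(y_1+y_2)w-y_1y_2}{w^2}+o(1)
\]
uniformly. The fraction ranges over $[1,K]$ as $w$ ranges over $[y_2,y_1]$. Consequently $1-o(1)\le\Lambda\le K+o(1)$ on $\R$.

As $|z|\to\infty$ we have $w\to0$, $|z|=O(w^{-m})$ and $w'=w^{m+1}/(w^{m+1}-mc)$. So both $\Gamma$ and $z\Gamma'$ are $O(w^{m-1})$, and hence bounded.

Fix $\mu>1$ with $\mu K<\kappa^2$. Replacing $V$ by $V/\mu$ multiplies $\Lambda$ by $\mu$, which gives the required range once $\delta$ is small. Finally, replacing $V(z)$ by $\lambda^2V(z/\lambda)$ changes $\Lambda(z)$ into $\Lambda(z/\lambda)$. For large $\lambda$ this gives $|\Lambda'|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(a) \emph{Diffusions on the line.} For integers $n\ge1$ and $t\ge-1/(2n)$, put $\varrho=1+nt$, $z=x\varrho^{-\gamma}$, and
\[
v(t,x)=n\varrho^\beta V(z),\qquad\phi_{\beta,n}(t,x)=\Big(\frac{\Lambda(z)}{1+n^{-1}\varrho^{-\beta}\Gamma(z)}\Big)^{1/2}.
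\]
By Lemma \ref{L4} there is $n_\beta$ such that, for $n\ge n_\beta$, the function $\phi_{\beta,n}$ is smooth, has bounded $t$-derivative, and satisfies
\[
1\le\phi_{\beta,n}\le\kappa\wedge C,\qquad|\partial_x\phi_{\beta,n}|\le2.
\]
Differentiation gives
\[
\partial_tv=\tfrac12n^2\varrho^{\beta-1}w^2\Lambda,\qquad(\partial_xv)^2-\partial_x^2v=n^2\varrho^{\beta-1}w^2(1+n^{-1}\varrho^{-\beta}\Gamma).
\]
Therefore $(\partial_t+\frac12\phi_{\beta,n}^2\partial_x^2)\e^{-v}=0$.

Write $W=(W^{(1)},W^{(2)})$ and let $x^y$ solve
\[
\mathrm dx^y(t)=\phi_{\beta,n}(t,x^y(t))\dd W^{(2)}(t),\qquad x^y(0)=y.
\]
The variable $\sup_{[0,T]}|x^y|$ has all exponential moments, and $v$ has at most linear growth in $x$. So $\e^{-v(t,x^y(t))}$ is a martingale on $[0,T]$. For $f_n=\e^{-v(T,\cdot)}$ we obtain
\begin{equation}\label{b1}
\log\E f_n(x^y(T))=-nV(y).
\end{equation}
Also $|v(T,x)|\le C(n^{1+\beta}+n^\gamma|x|)$ and $\E\e^{\lambda|x^0(T)|}\le2\e^{C\lambda^2}$ for $\lambda>0$. Hence
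\begin{equation}\label{b2}
\log\E f_n(x^0(T))^2\le Cn^{1+\beta}.
\end{equation}

(b) \emph{Construction of $\phi$.} Extend $\phi_{\beta,n}$ to $\R^2$ as $1+\chi_n(t)(\phi_{\beta,n}-1)$, where $\chi_n$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,T]$, and is supported in $(-1/(2n),T+1)$. List these extensions, for all rational $\beta\in(\alpha,1)$ and $n\ge n_\beta$, in a sequence $(\psi_j)$ in which each occurs infinitely often.

Choose $R_j\uparrow\infty$ such that the intervals $I_j=[\e^{-T-1}R_j,\e R_j]$ are disjoint and $R_j\ge\e^{T+1}\|\partial_t\psi_j\|_\infty$. Define
\[
\phi(x_1,x_2)=\begin{cases}\psi_j(\log(R_j/x_1),x_2),&x_1\in I_j,\\1,&x_1\notin\bigcup_jI_j.\end{cases}
\]
Then $\phi$ is smooth, $1\le\phi\le\kappa$, $|\partial_1\phi|\le1$ and $|\partial_2\phi|\le2$.

Fix $\beta$ and $n$, and let $j\to\infty$ along the indices for which $\psi_j$ is the extension of $\phi_{\beta,n}$. Start \eqref{E} from the constant segment $(R_j,y)$. Its first coordinate is $X^{(1)}(t)=R_j\e^{-t}+O(t)$, where $O(t)=\int_0^t\e^{s-t}\dd W^{(1)}(s)$. Let $\rho_j=T\wedge\inf\{t:|O(t)|\ge\sqrt{R_j}\}$, so that $\PP(\rho_j=T)\to1$. For large $j$ and $t\le\rho_j$,
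\[
\sup_{x\in\R}|\phi(X^{(1)}(t),x)-\phi_{\beta,n}(t,x)|\le C_nR_j^{-1/2}.
\]
It\^o's isometry and Gronwall's lemma give $\E|X^{(2)}(\rho_j)-x^y(\rho_j)|^2\to0$. Thus $X^{(2)}(T)\to x^y(T)$ in probability.

(c) \emph{Proof of $(2)$.} Apply the inequality defining $\Psi(p)$ to $\xi\equiv(R_j,1)$ and the bounded continuous function $\zeta\mapsto f_n(\zeta^{(2)}(0))\wedge N$. Letting $j\to\infty$ as in (b), and then $N\to\infty$, we get
\[
\Psi(p)\ge p\log\E f_n(x^1(T))-\log\E f_n(x^0(T))^p.
\]
For $p\in(1,2]$, H\"older's inequality, \eqref{b1} and \eqref{b2} give
\[
\log\E f_n(x^0(T))^p\le-(2-p)nV(0)+C(p-1)n^{1+\beta}.
\]
With $c_0=V(0)-V(1)>0$, it follows that
\[
\Psi(p)\ge c_0n-C_2(p-1)n^{1+\beta},\qquad n\ge n_\beta,
\]
for a constant $C_2>0$. For $p$ near $1$, take $n$ to be the integer part of $(c_0/(2C_2(p-1)))^{1/\beta}$. This yields $\Psi(p)\ge c_\beta(p-1)^{-1/\beta}$ with $c_\beta>0$. Choosing a rational $\beta\in(\alpha,\alpha'\wedge1)$ proves (2).

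(d) \emph{Proof of $(1)$.} Suppose that the supremum in (1) is finite for some $c>0$. Young's inequality then gives $\log\E\exp(\pm S_T^{\xi,\eta}/\delta)\le C\delta^{-1-1/\alpha'}$ for all $\xi$ and $\delta\in(0,1]$. By \eqref{YOUNG},
\begin{equation}\label{b3}
|\nabla_\eta P_Tf|\le\delta\Ent_Tf+C\delta^{-1/\alpha'}P_Tf\quad\text{on }\C,\qquad\delta\in(0,1].
\end{equation}
We integrate this estimate as in \cite{ATW09}. Let $\inf f>0$, $p\in(1,2]$, $q=q(t)=1+t(p-1)$, and
\[
\Phi(t)=q^{-1}\log P_Tf^q(\xi+t\eta),\qquad t\in[0,1].
\]
The uniformity in Theorem \ref{T1} shows that $\Phi$ is differentiable. By \eqref{b3} with $\delta=(p-1)/q$,
\[
\Phi'(t)=\Big(\frac{\delta\Ent_Tf^q+\nabla_\eta P_Tf^q}{qP_Tf^q}\Big)(\xi+t\eta)\ge-C(p-1)^{-1/\alpha'}.
\]
Hence $\Phi(0)-\Phi(1)\le C(p-1)^{-1/\alpha'}$. The restriction $\inf f>0$ is removed by approximation, so $\Psi(p)\le2C(p-1)^{-1/\alpha'}$. This contradicts (2). Thus \eqref{b3} is false, and (1) follows.
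\end{proof}

\appendix
\section{Appendix}

We record the facts about mild equations used above. The first is the factorization estimate; compare \cite[Proposition 7.9]{DZ}. Throughout, $\Q$ and $B$ are as at the beginning of Section 2, $(\e^{tA})$ is contractive, and $K(r):=\int_0^rs^{-2a}k(s)^2\dd s$ is finite.

\begin{lem}\label{LA1}
Let $p>1/a$. Let $\Phi(t,s)$, $t>0$, be Hilbert--Schmidt valued and progressive in $s$. Assume that $\e^{t'A}\Phi(t,s)=\Phi(t+t',s)$ and $\|\Phi(t,s)\|_{HS}\le k(t)\varphi(s)$, where $\E_\Q\int_0^r\varphi^p\dd s<\infty$. Then $N(t)=\int_0^t\Phi(t-s,s)\dd B(s)$ has a continuous version, and
\begin{align*}
\E_\Q\sup_{[0,r]}|N|^p&\le Cr^{ap-1}\E_\Q\int_0^r\Big(\int_0^t(t-s)^{-2a}\|\Phi(t-s,s)\|_{HS}^2\dd s\Big)^{p/2}\dd t\\
&\le CK(r)^{p/2}r^{ap-1}\E_\Q\int_0^r\varphi(s)^p\dd s,
\end{align*}
where $C$ depends only on $a$ and $p$.
\end{lem}

\begin{proof}
Put $N_a(t)=\int_0^t(t-s)^{-a}\Phi(t-s,s)\dd B(s)$. The stochastic Fubini theorem gives
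\[
N(t)=\frac{\sin\pi a}\pi\int_0^t(t-s)^{a-1}\e^{(t-s)A}N_a(s)\dd s.
\]
Since $ap>1$, the right side is continuous whenever $N_a\in L^p([0,r];H)$. H\"older's inequality yields $\sup_{[0,r]}|N|^p\le Cr^{ap-1}\int_0^r|N_a|^p\dd t$. The first estimate now follows from the Burkholder--Davis--Gundy inequality, and the second from Young's convolution inequality.
\end{proof}

\begin{lem}\label{LA2}
Under {\rm(H1)} and {\rm(H2)}, equation \eqref{E} driven by $B$ has a continuous mild solution $X$, and $\sup_{[0,T]}|X|$ has all moments. Its law does not depend on the choice of $(\Q,B)$. Any continuous adapted process which has the same initial segment and solves the equation up to a stopping time coincides with $X$ up to that time.
\end{lem}

\begin{proof}
Let $\mathscr K(Y)$ be the right side of the mild equation evaluated at $Y$, where $Y_0=\xi$. Let $p>1/a$. Lemma \ref{LA1}, applied with $k(t)+\|\Sigma(t,0)\|_{HS}$ in place of $k(t)$, shows that $\mathscr K$ preserves the class of continuous adapted processes with $\E_\Q\sup|Y|^p<\infty$. It also gives
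\[
\E_\Q\sup_{[0,t]}|\mathscr K(Y)-\mathscr K(Y')|^p\le C\int_0^t\E_\Q\sup_{[0,s]}|Y-Y'|^p\dd s,\qquad t\le T.
\]
Hence the Picard iterates converge to a solution. Their laws do not depend on $(\Q,B)$, so neither does the law of the limit. The same estimate holds for stopped processes. Stopping when either process leaves a large ball and applying Gronwall's lemma proves the last assertion.
\end{proof}

\begin{lem}\label{LA3}
Let $G(t,s,v)$ be Hilbert--Schmidt valued and progressive in $s$, with
\[
\e^{t'A}G(t,s,v)=G(t+t',s,v),\qquad G(t,s,0)=0,
\]
and $\|G(t,s,v)-G(t,s,v')\|_{HS}\le k(t)|v-v'|$. Let $D$ be continuous and adapted, and suppose that $\sup_{[0,T]}|D|$ has all moments. Then the equation
\[
J(t)=D(t)+\int_0^tG(t-s,s,J(s))\dd B(s)
\]
has a unique continuous adapted solution. For $m>0$ and $r\le T$,
\[
\E_\Q\sup_{[0,r]}|J-D|^m\le Cr^{am}\E_\Q\sup_{[0,r]}|D|^m,
\]
where $C$ depends only on $m$, $a$, $k$ and an upper bound for $r$.
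\end{lem}

\begin{proof}
Existence, uniqueness and finiteness of moments follow as in Lemma \ref{LA2}. Take $p>m\vee a^{-1}$ and a stopping time $\rho\le r$, and put $y(t)=\E_\Q\sup_{[0,t\wedge\rho]}|J-D|^p$. Lemma \ref{LA1} with $\varphi=|J|1_{[0,\rho]}$ gives
\[
y(t)\le Cr^{ap-1}\int_0^t\Big\{y(s)+\E_\Q\sup_{[0,\rho]}|D|^p\Big\}\dd s,\qquad t\le r.
\]
By Gronwall's lemma,
\[
\E_\Q\sup_{[0,\rho]}|J-D|^p\le Cr^{ap}\E_\Q\sup_{[0,\rho]}|D|^p.
\]
We finish with Lenglart's inequality \cite[Proposition IV.4.7]{RY}. Since $\F_0$ is trivial, it reads as follows. If $U$ and $U'$ are nonnegative, continuous, adapted and nondecreasing, and $\E_\Q U(\rho)\le\E_\Q U'(\rho)$ for all stopping times $\rho\le r$, then
\[
\E_\Q U(r)^\lambda\le\frac{2-\lambda}{1-\lambda}\E_\Q U'(r)^\lambda,\qquad0<\lambda<1.
\]
The choice $\lambda=m/p$ proves the lemma.
\end{proof}

\end{document}
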